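\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\dz}[1]{\Vert #1\Vert_{\mathbb{Z}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sinc}{\mathrm{sinc}}
\newcommand{\wEB}{\omega_{\mathrm{EB}}}

\begin{document}
\title{Unbounded Entanglement Reactivation in Separable Thermal Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two entanglement-breaking lossy channels can jointly distribute entanglement if their thermal environments share separable correlations. When these correlations are Gaussian, at most $-\log_2(1-\tau)$ ebits can be distilled, where $\tau$ is the transmissivity. We show that this ceiling disappears for non-Gaussian correlations. Keeping the environment separable and its marginals exactly thermal, with variance $\omega$, we prove that the optimal distillable entanglement grows as $\log_2\omega$ at every $0<\tau<1$. For almost every $\tau$ we determine the optimum to be $\frac12\log_2\omega$, up to a doubly logarithmic correction. This amount can be extracted from a single transmission, with fidelity tending to one, using a two-mode squeezed input and one-way classical communication. The same environment reactivates entanglement swapping at arbitrarily high loss. Thus, the thermal noise which breaks entanglement in each line also sets how much entanglement can be restored in the pair.
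\end{abstract}

\maketitle

\section{Introduction}

Shared entanglement underlies teleportation, key distribution and most other tasks of a quantum network. Its distribution is limited by the noise of the communication lines. In the extreme case a line is an entanglement-breaking channel~\cite{HSR,HolevoEB}, whose output is separable from any system kept by the sender. The standard bosonic example~\cite{RMP} is a beam splitter of transmissivity $\tau$ which mixes the signal with a thermal mode of variance $\omega=2\bar n+1$. This channel breaks entanglement when
\begin{equation}
\omega\geq\wEB:=\frac{1+\tau}{1-\tau}~.
\end{equation}

Pirandola showed that two such lines can still be useful together~\cite{Pir13}. In his scheme a middle station (Charlie) sends two modes, $A$ and $B$, to two remote parties (Alice and Bob). The environmental modes of the lines, $E_1$ and $E_2$, are individually thermal, but their joint state is separable and correlated. Charlie cannot become entangled with either party, and yet Alice and Bob can become entangled with each other.

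For these channels the known effect is modest. The best separable Gaussian environment of Ref.~\cite{Pir13} (see also Ref.~\cite{SpePir}) restores a log-negativity of $-\log(1-\tau)$ and a one-way distillation rate of $-\log[e(1-\tau)]$, with logarithms in base 2. This rate is positive only for $\tau>1-e^{-1}\simeq0.63$. Later work extended the effect to quantum relays and demonstrated it with correlated additive noise~\cite{Relay}, again within Gaussian environments. Perfect transmission was found in Ref.~\cite{Pir13} only for a different kind of channel, based on twirling.

In this paper we keep the same two lines and optimize over \emph{all} separable environments with the same thermal marginals. Call $R(\tau,\omega)$ the largest distillable entanglement that Charlie can deliver per transmission, and $R^{\rightarrow}(\tau,\omega)$ its version with one-way classical communication. Our main result has two parts. First, for every $0<\tau<1$ there is $c(\tau)>0$ such that, for all sufficiently large $\omega$,
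\begin{equation}
c(\tau)\log\omega\leq R\leq\tfrac12\log\omega+\log\wEB+1~. \label{main1}
\end{equation}
Second, for Lebesgue-almost every $\tau$ the upper bound is tight at the leading order, since
\begin{equation}
R\geq R^{\rightarrow}\geq\tfrac12\log\omega-3\log\log\omega-O(1)~. \label{main2}
\end{equation}
Asymptotic notation refers to $\omega\rightarrow\infty$ at fixed $\tau$. By contrast, separable Gaussian environments never give more than $-\log(1-\tau)$, whatever the input and the noise.

The mechanism is simple. Separability forbids the relative position and the total momentum of $E_1$ and $E_2$ from being both concentrated near zero. However, they may be concentrated near the points of a lattice whose cell has the Planck area. The beam splitters shrink this area by the factor $1-\tau$, and the shrunken lattice is in general no longer compatible with separability. A larger $\omega$ leaves room for sharper peaks, and therefore for more entanglement.

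Our construction owes much to the literature on passive environment assistance, where a helper prepares the environment of a single beam splitter in a known state. Fock states then give a positive quantum capacity at any $\tau>0$~\cite{Lami,Mele}. The closest work is that of Wang and Jiang~\cite{WangJiang}. They showed that an ideal Gottesman-Kitaev-Preskill (GKP) state~\cite{GKP} in the environment allows perfect transmission, with infinite capacity at irrational $\tau$ when the energy is unconstrained. Comb states are used in a similar way in Ref.~\cite{Voss}. From these works we take the idea of a lattice environment and of a code made of equally spaced positions. There, however, the line itself is turned into a good quantum channel. Here each line remains the entanglement-breaking thermal channel, and no party knows which pure state has entered it. To our knowledge, unbounded reactivation under this constraint, its optimal scaling, and the unbounded growth at a fixed rational $\tau$ are new.

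The paper is organized as follows. In Sec.~\ref{SEClimits} we define the model and derive the upper bounds. In Sec.~\ref{SECrestore} we construct the environments and the protocols, and we apply them to relays. Sec.~\ref{SECconc} discusses the scope of the results. Appendix~\ref{APPproofs} contains the technical proofs, and Appendix~\ref{APPfacts} states the known facts that we use, labelled (F1) to (F6).

\section{Limits to entanglement restoration in thermal environments\label{SEClimits}}

\subsection{Model and notation}

As in Ref.~\cite{Pir13}, we take $[\hat q,\hat p]=2i$, so that the vacuum has unit variance. It is convenient to rescale the quadratures as $\hat u=\hat q/\sqrt{4\pi}$ and $\hat v=\hat p/\sqrt{4\pi}$. For $\xi=(\xi_1,\xi_2)\in\mathbb{R}^2$ we define the Weyl operator
\begin{equation}
W(\xi)=\exp[2\pi i(\xi_1\hat u+\xi_2\hat v)]
\end{equation}
and the characteristic function $\chi_Y(\xi)=\Tr[YW(\xi)]$. Wavefunctions, transposition and complex conjugation refer to the variable $u$. In particular, $W(0,s)$ maps $\psi(u)$ into $\psi(u+s)$.

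The first line acts as
\begin{equation}
\hat u_{A'}=\sqrt{\tau}\,\hat u_A+\sqrt{1-\tau}\,\hat u_{E_1}~,
\end{equation}
with the same rule for $\hat v$. The second line acts in the same way on $B$ and $E_2$. We call an environment $\rho_{E_1E_2}$ \emph{admissible} if it is separable and both marginals equal the thermal state $\rho_\omega$ of variance $\omega$. The quantities $R$ and $R^{\rightarrow}$ are the suprema of the two-way and one-way distillable entanglement of the output $\rho_{A'B'}$, over admissible environments and arbitrary inputs $\rho_{AB}$. A parameter which appears throughout is
\begin{equation}
\theta:=\frac{1}{1-\tau}>1~.
\end{equation}

\subsection{Gaussian environments}

The Gaussian limit follows quickly from known capacities. By (F2), a separable Gaussian environment is a random displacement of a product of two pure Gaussian states. A displacement passes through a beam splitter, and so does a squeezing applied equally to both ports. For a given displacement, each line is therefore a pure-loss channel, up to Gaussian unitaries at its ends.

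Alice can then reproduce $\rho_{A'B'}$ with one use of a pure-loss channel to Bob. She prepares Charlie's state, draws the displacement, simulates her own line, sends mode $B$, and tells Bob which unitary to apply. By (F3), separable Gaussian environments obey
\begin{equation}
R_{\mathrm{G}}\leq\log\theta~,\quad R^{\rightarrow}_{\mathrm{G}}\leq\max\{0,\log(\theta-1)\}~, \label{Gceil}
\end{equation}
for any $\omega$ and any input, Gaussian or not. In particular, one-way distillation is impossible for $\tau\leq1/2$.

\subsection{General separable environments}

Now consider an arbitrary admissible environment. For any input, the log-negativity $\mathcal{N}=\log\Vert\mathrm{PT}(\rho_{A'B'})\Vert_1$ satisfies
\begin{equation}
\mathcal{N}\leq\log\left(2\wEB\sqrt{\omega}\right)~. \label{converse}
\end{equation}
Here PT is the partial transpose. The proof is in Appendix~\ref{APPconverse}. By (F4), Eq.~(\ref{converse}) gives the upper bound in Eq.~(\ref{main1}). It also limits single transmissions. If local operations and classical communication (LOCC) produce fidelity $F$ with the state $|\Phi_D\rangle=D^{-1/2}\sum_{k=0}^{D-1}|k\rangle|k\rangle$, then
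\begin{equation}
D\leq2\wEB\sqrt{\omega}/F~. \label{converse1}
\end{equation}

A second bound shows where an improvement must be sought. For $\omega\geq\wEB$, the product environment $\rho_\omega\otimes\rho_\omega$ gives a separable output. By (F4) and the monotonicity of relative entropy, $R$ is at most the largest mutual information $I(E_1:E_2)$. For separable states this is at most the entropy $S(\rho_\omega)$. At the threshold we have $\bar n+1=\theta$, so that
\begin{equation}
R(\tau,\wEB)\leq S(\rho_{\wEB})\leq\log\theta+\log e~. \label{threshold}
\end{equation}
At $\omega=\wEB$, the rate $\log\theta-\log e$ of Ref.~\cite{Pir13} is thus within $2\log e$ of the optimum. A large gain requires going deeper into the entanglement-breaking regime.

\section{Entanglement restoration in non-Gaussian environments\label{SECrestore}}

\subsection{Characterization of the environments\label{SECenv}}

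We first turn an arbitrary normalized wavefunction $\varphi$, which we call the seed, into an admissible environment. We use the standard way of decomposing a mixed state by a measurement on its purification~\cite{HJW}. Let $\Gamma=\sqrt{\rho_\omega}$ and, for $z\in\mathbb{R}^2$, set
\begin{equation}
p(z)=\Vert\Gamma W(z)\varphi\Vert^2,\quad|\psi_z\rangle=\frac{\Gamma W(z)|\varphi\rangle}{\sqrt{p(z)}}~.
\end{equation}
The environment is the manifestly separable state
\begin{equation}
\rho_{E_1E_2}=\int d^2z~p(z)\,|\psi_z\rangle\langle\psi_z|\otimes|\psi_z^{\ast}\rangle\langle\psi_z^{\ast}|~. \label{env}
\end{equation}
In our units, any trace-class operator $Y$ satisfies~\cite{WernerQHA}
\begin{equation}
\int d^2z~W(z)YW(z)^{\dagger}=\Tr(Y)\,I~. \label{resolution}
\end{equation}
Taking $Y=|\varphi\rangle\langle\varphi|$, we see that the marginals of Eq.~(\ref{env}) are $\Gamma^2=\rho_\omega$ and $\rho_\omega^{\ast}=\rho_\omega$. They are exactly thermal for every seed.

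For a pair of modes, consider the commuting operators $\hat U=\hat u_1-\hat u_2$ and $\hat V=\hat v_1+\hat v_2$. Their joint statistics are described by
\begin{equation}
G(\xi):=\langle e^{2\pi i(\xi_1\hat U+\xi_2\hat V)}\rangle=\langle W(\xi)\otimes W(\xi)^{\ast}\rangle~.
\end{equation}
A two-mode squeezed vacuum, or Einstein-Podolsky-Rosen (EPR) state, of variance $\mu$ has
\begin{equation}
G(\xi)=e^{-\pi\epsilon_\mu|\xi|^2},\quad\epsilon_\mu:=\mu-\sqrt{\mu^2-1}~. \label{GEPR}
\end{equation}
For the environment of Eq.~(\ref{env}) we prove in Appendix~\ref{APPenv} that $G_E$ is real and
\begin{equation}
G_E(\xi)\geq|\chi_\varphi(\xi)|^2\,e^{-2\pi\epsilon_\omega|\xi|^2}~. \label{GE}
\end{equation}
The thermal constraint therefore costs little in the region $|\xi|\ll\sqrt\omega$.

From now on we take $\omega\geq2$, and Charlie sends an EPR state with $\mu=4\theta\omega$. The output has
\begin{equation}
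G_{\mathrm{out}}(\sqrt\theta\,\xi)=e^{-\pi\tau\theta\epsilon_\mu|\xi|^2}G_E(\xi)~.
\end{equation}
Since $\epsilon_x\leq0.54/x$ for $x\geq2$, we obtain
\begin{equation}
G_{\mathrm{out}}(\sqrt\theta\,\xi)\geq|\chi_\varphi(\xi)|^2\,e^{-4|\xi|^2/\omega}\geq0~. \label{Gout}
\end{equation}
This is the only property of the output that we need.

\subsection{Distribution and distillation in grid environments\label{SECgrid}}

Let $L=\lceil4\omega\rceil$. We take as seed the indicator function of the set $\{0,\ldots,L-1\}+[0,1/L)$, which has unit length. The resulting ``grid environment'' does not depend on $\tau$. Writing $\sinc\,x=\sin(\pi x)/(\pi x)$, we have
\begin{equation}
|\chi_\varphi(1,0)|=\sinc\frac1L\geq1-\frac1L=|\chi_\varphi(0,1)|~.
\end{equation}
Set $s=\sqrt\theta$. By Eq.~(\ref{Gout}), the output satisfies
\begin{equation}
\langle\cos2\pi s\hat U\rangle,~\langle\cos2\pi s\hat V\rangle\geq1-\gamma~,\quad\gamma:=\frac{9}{2\omega}~. \label{cosines}
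\end{equation}
In other words, $s\hat U$ and $s\hat V$ are both close to integers.

To convert this property into ebits, we split each mode into a qudit and a remainder, in the spirit of Refs.~\cite{GottPres,Pantaleoni}. Let $\dz{t}$ be the distance from $t$ to the nearest integer. For an integer $D\geq2$, define
\begin{equation}
\delta_D:=\min_{1\leq j<D}\dz{j\theta}~,
\end{equation}
and suppose that $\delta_D>0$. This is the smallest separation between the $D$ points $k\theta$ modulo 1, with $k=0,\ldots,D-1$. Hence $\delta_D\leq1/D$. The protocol has two steps.

(i) Alice draws $u_0$ uniformly in $[0,Ds)$. She writes her position uniquely as $x+ks$, with $k\in\{0,\ldots,D-1\}$ and $x$ in the set $X=u_0+[0,s)+Ds\mathbb{Z}$. She measures $x$, sends it to Bob, and keeps $k$ as a qudit.

(ii) For each position $b$, let $k_x(b)$ be the value of $k$ which minimizes $\dz{s(b-x)-k\theta}$. Bob applies the isometry $|b\rangle\rightarrow|k_x(b)\rangle|b-k_x(b)s\rangle$ and keeps the first factor.

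The protocol is deterministic. In Appendix~\ref{APPgrid} we show that the two qudits have fidelity
\begin{equation}
F\geq1-\frac{2}{\omega\,\delta_D^2} \label{fidelity}
\end{equation}
with $|\Phi_D\rangle$. Hashing (F5) then gives
\begin{equation}
R^{\rightarrow}\geq(2F-1)\log D-1~. \label{hash}
\end{equation}

The performance is governed by how well $\theta$ is approximated by fractions. The set where $\dz{j\theta}<1/(j\log^22j)$ has measure at most $2/(j\log^22j)$ in each unit interval, and this is summable in $j$. By the Borel-Cantelli lemma, for almost every $\theta$, and so for almost every $\tau$, there is $c>0$ such that $\delta_D\geq c/(D\log^22D)$ for all $D$. We choose
\begin{equation}
D=\lfloor\sqrt\omega/\log^3\omega\rfloor~.
\end{equation}
Then $1-F=O(1/\log^2\omega)$, and Eq.~(\ref{hash}) proves Eq.~(\ref{main2}).

The result is sharper when $\theta$ is badly approximable, meaning that $\dz{j\theta}\geq c/j$ for all $j\geq1$. This holds for every quadratic irrational $\tau$. Fidelity $1-\eta$ is then reached with $D=\lfloor c\sqrt{\eta\omega/2}\rfloor$. Comparing with Eq.~(\ref{converse1}), we find that the optimal number of ebits from one transmission, at any fixed $0<\eta<1$, is $\frac12\log\omega+O(1)$.

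For a rational $\theta=a/d$ in lowest terms, with $d\geq2$, we have $\delta_d=1/d$. For instance, $\tau=1/3$ and $\omega=800$ give a Bell pair with $F\geq0.99$, whereas no separable Gaussian environment allows one-way distillation. At $\tau=0.01$ and $\omega=2\times10^6$, we get $F\geq0.99$ with $D=99$. By (F5) this yields more than $6.4$ ebits, while the Gaussian ceiling is below $0.015$.

More generally, $\delta_2>0$ whenever $\theta$ is not an integer, so that $R^{\rightarrow}>0$ for large $\omega$. The integers $\theta\geq3$ correspond to $\tau\geq2/3$, which is covered by Ref.~\cite{Pir13}. One-way distillation can therefore be reactivated at every $\tau\neq1/2$.

\subsection{Distribution and distillation in multi-scale environments\label{SECmulti}}

For $\theta=a/d$ the previous protocol stops at $\log d$ ebits, and at $\tau=1/2$ it gives nothing. To cover every transmissivity, we let a single mode act as many nearly independent systems, one for each length scale. The use of widely spaced digits for this purpose is familiar from additive combinatorics~\cite{TaoVu}.

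Fix coprime integers $a\geq1$ and $d\geq2$, and integers $J,L\geq2$ and $m\geq1$. Let $M\geq2L$ be a multiple of $K:=adJ$, and set $\lambda:=a/(d\theta)$. The seed is the normalized indicator function of the set
\begin{equation}
\Big\{\sum_{l=1}^mx_lM^l+f:~x_l\in\{0,\ldots,L-1\},~0\leq f<1\Big\}. \label{cantor}
\end{equation}
In Appendix~\ref{APPdigits} we describe a one-way protocol which extracts $m$ pairs of $d$-dimensional qudits from the output. The fidelity of pair $i$ with $|\Phi_d\rangle$ satisfies
\begin{equation}
F_i\geq\sum_{j\in\mathbb{Z}}\sum_{|n|<d}w_{jn}\,G_{\mathrm{out}}(\sqrt\theta\,\xi^{(i)}_{jn})-\frac2J~, \label{Fi}
\end{equation}
where $\xi^{(i)}_{jn}=(j\lambda M^{-i},nM^i)$. The weights
\begin{equation}
w_{jn}=\frac{1}{d^2}\,\sinc^2\Big(\frac jd\Big)\Big(1-\frac{|n|}{d}\Big)
\end{equation}
are non-negative and sum to one. By Eq.~(\ref{Gout}), any terms may be dropped from the sum.

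The seed looks almost the same at all scales. For $|n|<L$, Appendix~\ref{APPseed} shows that
\begin{equation}
|\chi_\varphi(\xi^{(i)}_{jn})|\geq|\Sigma(j\lambda,n)|-2\pi|j|L\Delta~, \label{seedbound}
\end{equation}
where
\begin{align}
\Sigma(t,n)&:=\frac1L\sum_{x=0}^{L-1-|n|}e^{2\pi itx}~,\\
\Delta&:=\frac{\lambda}{M}+\sum_{l=1}^{m-1}\dz{\lambda M^l}~.
\end{align}
The right-hand side of Eq.~(\ref{seedbound}) does not depend on $i$. It remains to choose the parameters.

For rational $\tau$, Appendix~\ref{APPrational} gives constants $d$, $M$, $C$ and $F_0>1/d$, depending only on $\tau$, such that $F_i\geq F_0$ for all $i$ whenever $\omega\geq CM^{2m}$. By (F5), each pair can then be distilled at a fixed positive rate, and the rates add. Since we can take $m=\lfloor\log(\omega/C)/(2\log M)\rfloor$, this proves the lower bound in Eq.~(\ref{main1}) for rational $\tau$, including $\tau=1/2$.

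For irrational $\tau$, we take $a/d$ to be a convergent of the continued fraction of $\theta$. Appendix~\ref{APPirrational} then gives
\begin{equation}
R^{\rightarrow}\geq\left[\tfrac{1}{48}-o(1)\right]\log\omega~. \label{irr}
\end{equation}
This completes the proof of Eq.~(\ref{main1}). We have not optimized these constants.

\subsection{Reactivation of quantum relays}

In the relay of Ref.~\cite{Relay} the direction of transmission is reversed. Alice and Bob hold EPR pairs $A_0A$ and $B_0B$, and send modes $A$ and $B$ through the two lines. Charlie measures $\hat U$ and $\hat V$ on the outputs and announces the results. For the Gaussian environments of that work, swapping succeeds only if
\begin{equation}
(\tau^{-1}-1)^2(\omega-g)(\omega+g')<1~,
\end{equation}
where $g$ and $g'$ are the position and momentum covariances of $E_1$ and $E_2$. Separability implies $(\omega-g)(\omega+g')\geq1$~\cite{Pir13}, so that $\tau>1/2$ is necessary.

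Now insert the grid environment, and take $\mu=8\theta\omega$. Given the results $U'$ and $V'$, Alice displaces $A_0$ by $(-U',V')/\sqrt\tau$. With $s'=\sqrt{\theta-1}$, the remote pair $A_0B_0$ has
\begin{align}
\hat U&=(\hat u_{A_0}-\hat u_A)-(\hat u_{B_0}-\hat u_B)-\hat U_E/s'~,\\
\hat V&=(\hat v_{A_0}+\hat v_A)+(\hat v_{B_0}+\hat v_B)+\hat V_E/s'~.
\end{align}
Hence $G(s'\xi)=e^{-2\pi\tau\theta\epsilon_\mu|\xi|^2}G_E(-\xi_1,\xi_2)$, and Eq.~(\ref{cosines}) holds with $s'$ in the place of $s$. Because $s'^2=\theta$ modulo 1, the protocol of Sec.~\ref{SECgrid} applies with the same $\delta_D$. The relay therefore achieves the fidelity of Eq.~(\ref{fidelity}) and the rate of Eq.~(\ref{main2}), at arbitrarily high loss.

\section{Conclusion and discussion\label{SECconc}}

We have determined how much entanglement separable correlations can restore in two entanglement-breaking lossy channels. The amount is bounded for Gaussian correlations, but in general it grows as the logarithm of the thermal noise at every transmissivity. For almost every transmissivity the optimal coefficient is $1/2$, and the entanglement can be recovered almost perfectly from one transmission. The two situations cannot be told apart by any test on a single line.

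The result has some limits. The gain needs strong noise, as Eq.~(\ref{threshold}) makes clear. Our environments are engineered, and we do not claim that they occur naturally. The decoding is non-Gaussian and relies on a precise knowledge of $\tau$, and we have not studied additional uncorrelated noise.

Two questions remain open. The first is the exact coefficient of $\log\omega$ on the exceptional set of measure zero, which includes the rationals. There we only know that the growth is logarithmic, with coefficient at most $1/2$. The second is whether one-way distillation can be reactivated at $\tau=1/2$.

\appendix

\section{Technical proofs\label{APPproofs}}

\subsection{Upper bound on the log-negativity\label{APPconverse}}

We extend to non-Gaussian environments the transposition argument of Holevo and Werner~\cite{HolevoWerner}. Suppose first that the environment is a pure product state, with $E_1$ in $\sigma=|\psi\rangle\langle\psi|$. Let $\rho$ be the state of $AB'$ after the action of the second line. With $\mathbf{Z}=\mathrm{diag}(1,-1)$ we have $W(\xi)^T=W(\mathbf{Z}\xi)$. The output, transposed on $A'$, has characteristic function
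\begin{equation}
\chi_\rho(\sqrt\tau\,\mathbf{Z}\xi,\zeta)\,\chi_\sigma(\sqrt{1-\tau}\,\mathbf{Z}\xi)~. \label{PTchi}
\end{equation}

Set $\kappa=\wEB^{-1/2}<1$. Define a linear map $\mathcal{S}$ on Hilbert-Schmidt operators by $\chi_{\mathcal{S}(Y)}(\xi)=\chi_Y(\kappa\xi)$. Since $\Vert Y\Vert_2^2=\int|\chi_Y|^2d^2\xi$, we have $\Vert\mathcal{S}(Y)\Vert_2=\kappa^{-1}\Vert Y\Vert_2$. Let $Q=\mathcal{S}(\sigma)$.

There is a two-mode squeezing unitary, acting on $A$ and an ancilla $C$, with one output mode given by
\begin{equation}
\sqrt\tau\,(\hat u_A,-\hat v_A)+\sqrt{1+\tau}\,(\hat u_C,\hat v_C)~.
\end{equation}
If $Q$ is trace class, we apply this unitary to $\rho\otimes Q^T$ and trace out the other output. The result has exactly the characteristic function~(\ref{PTchi}). Therefore
\begin{equation}
\Vert\mathrm{PT}(\rho_{A'B'})\Vert_1\leq\Vert Q\Vert_1~. \label{PTQ}
\end{equation}

We now bound $\Vert Q\Vert_1$ in terms of $\nu:=\Vert(\hat n+1)\psi\Vert$, where $\hat n=\hat a^{\dagger}\hat a$. Assume first that $\psi$ is a finite combination of Fock states, with $\Vert\psi\Vert\leq1$. Let $\hat r$ be a linear combination of quadratures. The commutator with $\hat r$ multiplies a characteristic function by a linear function of $\xi$, while the anticommutator differentiates it once. Hence
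\begin{equation}
[\hat r,\mathcal{S}(Y)]=\kappa^{-1}\mathcal{S}([\hat r,Y]),\quad\{\hat r,\mathcal{S}(Y)\}=\kappa\,\mathcal{S}(\{\hat r,Y\}).
\end{equation}
Adding these, we get $\hat r\,\mathcal{S}(Y)=\mathcal{S}(c_+\hat rY+c_-Y\hat r)$, where $c_\pm=(\kappa\pm\kappa^{-1})/2$. We use this for $\hat r=\hat a^{\dagger}$ and then for $\hat r=\hat a$, finding
\begin{align}
(\hat n+1)Q=\mathcal{S}\big[&c_+^2(\hat n+1)\sigma+c_-^2\sigma\hat n\nonumber\\
&+c_+c_-(\hat a\sigma\hat a^{\dagger}+\hat a^{\dagger}\sigma\hat a)\big]~.
\end{align}
Each of the four rank-one operators has Hilbert-Schmidt norm at most $\nu$, and $|c_+|+|c_-|=\kappa^{-1}$. Thus $\Vert(\hat n+1)Q\Vert_2\leq\kappa^{-3}\nu$. For any $\beta>0$, the Cauchy-Schwarz inequality gives
\begin{align}
\Vert Q\Vert_1&\leq\Vert(\hat n+1+\beta)^{-1}\Vert_2\,\Vert(\hat n+1+\beta)Q\Vert_2\nonumber\\
&\leq\beta^{-1/2}\kappa^{-1}(\kappa^{-2}\nu+\beta)~.
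\end{align}
The choice $\beta=\kappa^{-2}\nu$ yields
\begin{equation}
\Vert Q\Vert_1\leq2\wEB\sqrt\nu~. \label{Qnorm}
\end{equation}
For a general $\psi$ with finite $\nu$, we truncate in the Fock basis. This does not increase $\nu$, and the truncated operators converge to $Q$ in Hilbert-Schmidt norm. The trace norm is lower semicontinuous under this convergence, so Eq.~(\ref{Qnorm}) still holds.

Finally, by (F1), an admissible environment is an average of pure product states. Its thermal marginal fixes the mean of $\nu^2$ to be
\begin{equation}
\Tr[\rho_\omega(\hat n+1)^2]=\omega(\omega+1)/2\leq\omega^2~.
\end{equation}
By Jensen's inequality, the mean of $\sqrt\nu$ is at most $\sqrt\omega$. Equation~(\ref{converse}) follows from Eqs.~(\ref{PTQ}) and~(\ref{Qnorm}) and the convexity of the trace norm.

\subsection{Correlations of the environment\label{APPenv}}

From Eq.~(\ref{env}) we have
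\begin{equation}
G_E(\xi)=\int d^2z~p(z)\,|\langle\psi_z|W(\xi)|\psi_z\rangle|^2~.
\end{equation}
Write $W(z)W(\xi)W(z)^{\dagger}=e^{i\alpha(z)}W(\xi)$, with $\alpha$ real. Using Eq.~(\ref{resolution}) with $Y=|\varphi\rangle\langle\varphi|W(\xi)$, we get
\begin{equation}
\int d^2z~e^{i\alpha(z)}W(z)|\varphi\rangle\langle\varphi|W(z)^{\dagger}=\chi_\varphi(\xi)W(\xi)^{\dagger}.
\end{equation}
Taking the trace against $\Gamma W(\xi)\Gamma$ gives
\begin{align}
\int d^2z~p(z)&e^{i\alpha(z)}\langle\psi_z|W(\xi)|\psi_z\rangle\nonumber\\
&=\chi_\varphi(\xi)\,\Tr[\Gamma W(\xi)\Gamma W(\xi)^{\dagger}]~. \label{CS}
\end{align}
The last trace is the mean of $W(\xi)\otimes W(\xi)^{\ast}$ in the state $\sum_n\Gamma|n\rangle\otimes|n\rangle$. This is the EPR state of variance $\omega$, so the trace equals $e^{-\pi\epsilon_\omega|\xi|^2}$ by Eq.~(\ref{GEPR}). By the Cauchy-Schwarz inequality, the squared modulus of the left-hand side of Eq.~(\ref{CS}) is at most $G_E(\xi)$. This proves Eq.~(\ref{GE}).

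\subsection{Fidelity in the grid environment\label{APPgrid}}

Write $\delta=\delta_D$. Consider a pure state of $A'B'$ with wavefunction $\Psi$. For a given offset $u_0$, the fidelity of the protocol is
\begin{equation}
\frac1D\int_Xdx\int_{\mathbb{R}}dy\,\Big|\sum_{k=0}^{D-1}I_k(x,y)\,\Psi(x+ks,y+ks)\Big|^2,
\end{equation}
where $I_k=1$ if $k_x(y+ks)=k$, and $I_k=0$ otherwise. At $b=y+ks$ we have $s(b-x)=k\theta+s(y-x)$. Hence all the $I_k$ equal 1 when $\dz{s(x-y)}<\delta/2$. We keep only this region and average over $u_0$. Each $x$ belongs to $X$ with probability $1/D$, and $e^{2\pi is\hat V}$ translates both arguments of $\Psi$ by $s$. Therefore
\begin{equation}
F\geq\big\langle H(s\hat U)\,f_D(s\hat V)\big\rangle~, \label{FHf}
\end{equation}
where $H(t)$ is the indicator function of $\dz{t}<\delta/2$, and
\begin{equation}
f_D(t):=\Big|\frac1D\sum_{k=0}^{D-1}e^{2\pi ikt}\Big|^2~.
\end{equation}
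By linearity, Eq.~(\ref{FHf}) also holds for mixed states.

Since $1-\cos\pi\delta\geq4\delta^2$ for $\delta\leq1/2$, we have
\begin{equation}
1-H(t)\leq\frac{1-\cos2\pi t}{4\delta^2}~.
\end{equation}
Next, $1-\cos2\pi nt\leq n^2(1-\cos2\pi t)$ for integer $n$, and the mean of $(j-k)^2$ over $0\leq j,k<D$ is $(D^2-1)/6$. This gives
\begin{equation}
1-f_D(t)\leq\frac{D^2-1}{6}(1-\cos2\pi t)~.
\end{equation}
Both functions take values in $[0,1]$, and $D\leq1/\delta$. Using Eq.~(\ref{cosines}), we conclude that
\begin{equation}
1-F\leq\frac{\gamma}{4\delta^2}+\frac{\gamma}{6\delta^2}\leq\frac{2}{\omega\delta^2}~.
\end{equation}

\subsection{Extraction of qudits at many scales\label{APPdigits}}

Let $s_i=\sqrt\theta M^i$ and $e_i=s_i/a$, for $i=1,\ldots,m$. Alice draws $u_0$ uniformly in $[0,Ke_m)$ and tells Bob. Both parties consider the digits
\begin{equation}
t_i(u)=\lfloor(u-u_0)/e_i\rfloor\bmod K~.
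\end{equation}
Because $K$ divides $M=e_{i+1}/e_i$, these are distinct digits of one mixed-radix expansion of $u$. They define $m$ tensor factors $\mathbb{C}^K$ of the mode. Raising $t_i$ by $a$, with all the rest fixed, translates $u$ by $s_i$.

Let $\mathcal{B}$ be the set of multiples of $d$ in $[0,ad(J-1))$. The numbers $\beta+ak$, with $\beta\in\mathcal{B}$ and $0\leq k<d$, lie in $[0,K)$. They are all different, since $a$ and $d$ are coprime. On each factor, both parties apply the isometry $|\beta+ak\rangle\rightarrow|k\rangle|\beta\rangle$, completed by $|t\rangle\rightarrow|0\rangle|t\rangle$ on the remaining values. They keep the qudit $k$.

Let $X$ be the set of positions with $t_i\in\mathcal{B}$. For a given offset, the fidelity of pair $i$ is at least
\begin{equation}
\frac1d\int_Xdx\int_Xdy\,\Big|\sum_{k=0}^{d-1}\Psi(x+ks_i,y+ks_i)\Big|^2~.
\end{equation}
Over the random offset, the probability that $t_i(x)$ and $t_i(y)$ are both multiples of $d$ is $d^{-1}\Lambda((x-y)/e_i)$, where
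\begin{align}
\Lambda(t)&:=\sum_{l\in\mathbb{Z}}\max\{0,1-|t-ld|\}\nonumber\\
&=\frac1d\sum_{j\in\mathbb{Z}}\sinc^2\Big(\frac jd\Big)e^{2\pi ijt/d}~.
\end{align}
A given point has a digit which is a multiple of $d$ outside $\mathcal{B}$ with probability $a/K=1/(dJ)$. Thus $x$ and $y$ are both in $X$ with probability at least $(\Lambda-2/J)/d$, and
\begin{equation}
F_i\geq\big\langle\Lambda(\hat U/e_i)\,f_d(s_i\hat V)\big\rangle-2/J~.
\end{equation}
We insert the series for $\Lambda$ and the expansion $f_d(t)=d^{-1}\sum_{|n|<d}(1-|n|/d)e^{2\pi int}$. Since $j/(de_i)=\sqrt\theta\,j\lambda M^{-i}$, this gives Eq.~(\ref{Fi}). The weights sum to $\Lambda(0)f_d(0)=1$.

\subsection{Characteristic function of the multi-scale seed\label{APPseed}}

For a real seed we have
\begin{equation}
|\chi_\varphi(\xi)|=\Big|\int du~e^{2\pi i\xi_1u}\varphi(u)\varphi(u+\xi_2)\Big|~.
\end{equation}
Take $\xi=\xi^{(i)}_{jn}$ with $|n|<L$. Since $M\geq2L$, a point $u$ of the set~(\ref{cantor}) stays in the set after translation by $nM^i$ if and only if $0\leq x_i+n<L$. On these points,
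\begin{equation}
\xi_1u=j\lambda x_i+j\sum_{l>i}x_l\lambda M^{l-i}+\frac{j\lambda}{M^i}\Big(f+\sum_{l<i}x_lM^l\Big).
\end{equation}
The last bracket is at most $LM^{i-1}$. The last two terms together are therefore within $|j|L\Delta$ of an integer. Removing them changes the phase factor by at most $2\pi|j|L\Delta$, and $\varphi(u)\varphi(u+\xi_2)$ has integral at most 1. What remains has modulus $|\Sigma(j\lambda,n)|$, which proves Eq.~(\ref{seedbound}).

\subsection{Rational transmissivities\label{APPrational}}

We take $a=1$ and $d=L^2$, so that $\lambda=1/(\theta L^2)$ is rational. Define
\begin{equation}
S_L:=d\sum_{|j|\leq d}\sum_{|n|<L}w_{jn}\,|\Sigma(j\lambda,n)|^2~.
\end{equation}
This is the integral of a non-negative step function of $(x,y)$, obtained by setting $j=\lfloor Lx\rfloor$ and $n=\lfloor Ly\rfloor$. For $|y|<1$ and $L\rightarrow\infty$, we have $d^2w_{jn}\rightarrow1$ and
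\begin{equation}
\Sigma(j\lambda,n)\rightarrow\int_0^{1-|y|}dt~e^{2\pi ixt/\theta}~.
\end{equation}
Fatou's lemma and Plancherel's theorem in $x$ give
\begin{equation}
\liminf_{L\rightarrow\infty}S_L\geq\theta\int_{-1}^1dy\,(1-|y|)=\theta>1~.
\end{equation}
We fix $L$ such that $S_L>1$.

Now take $M$ to be a multiple of $K$ and of the denominator of $\lambda$. Then $\Delta=\lambda/M$. For the terms in $S_L$, the error in Eq.~(\ref{seedbound}) is at most $2\pi L/M$, and $|\xi^{(i)}_{jn}|^2\leq2L^2M^{2m}$. If $\omega\geq CM^{2m}$, Eqs.~(\ref{Gout}) and~(\ref{Fi}) give
\begin{equation}
F_i\geq e^{-8L^2/C}\Big(\frac{S_L}{d}-\frac{4\pi L}{M}\Big)-\frac2J=:F_0~,
\end{equation}
provided that the bracket is positive. We choose $J$, then $M$, then $C$ large enough to have $F_0>1/d$. None of these choices depends on $m$.

\subsection{Irrational transmissivities\label{APPirrational}}

Let $N=\omega^{1/4}$, and let $a/d$ be the last convergent of $\theta$ with $d\leq N$. Then $d\rightarrow\infty$ as $\omega\rightarrow\infty$. By (F6), we have $|\lambda-1|<1/(dN)$ and $\delta_d\geq1/(2d)$. We choose
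\begin{equation}
J=d,\quad L=d^2,\quad M=ad^5,\quad m=\Big\lfloor\frac{\log N}{\log M}\Big\rfloor.
\end{equation}
Note that $M\geq d^6$ and $\log M=[6+o(1)]\log d$.

If $m=0$, then $\log d\geq[1/6-o(1)]\log N$. In this case we use the grid environment with $D=d$. Equation~(\ref{fidelity}) gives $1-F\leq8/N^2$, and Eq.~(\ref{hash}) gives $R^{\rightarrow}\geq[1/24-o(1)]\log\omega$.

If $m\geq1$, then $d^6\leq M^m\leq N$, and
\begin{equation}
\Delta\leq\lambda/M+2|\lambda-1|M^{m-1}\leq3/M~.
\end{equation}
In Eq.~(\ref{Fi}) we drop the terms with $|j|>d^2$, whose total weight is at most $2/(\pi^2d)$. For the other terms we have
\begin{align}
|\Sigma(j\lambda,n)|&\geq1-\frac{|n|}{L}-2\pi|j|L|\lambda-1|\nonumber\\
&=1-O(1/d)~.
\end{align}
We also have $2\pi|j|L\Delta=O(d^{-2})$ and $|\xi^{(i)}_{jn}|^2/\omega=O(d^2/N^2)$. Equations~(\ref{Gout}) and~(\ref{seedbound}) then give $F_i=1-O(1/d)$, uniformly in $i$. By hashing, each pair yields $[1-o(1)]\log d$ ebits. Since $m\geq\log N/(2\log M)$, the total is at least $[1/12-o(1)]\log N$. This proves Eq.~(\ref{irr}).

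\section{Basic facts used in the text\label{APPfacts}}

(F1) Every separable state, also in infinite dimension, is the average of pure product states with respect to a probability measure~\cite{HSW}.

(F2) The covariance matrix of a separable Gaussian state dominates a direct sum of two local covariance matrices~\cite{WernerWolf}, which can be taken to be pure. The state is then a Gaussian mixture of displaced copies of one pure product Gaussian state.

(F3) The pure-loss channel has two-way quantum capacity $-\log(1-\tau)$~\cite{PLOB}. Its quantum capacity is $\max\{0,\log[\tau/(1-\tau)]\}$~\cite{WPG}, and forward classical communication does not increase it~\cite{BDSW}.

(F4) The distillable entanglement is at most the log-negativity $\mathcal{N}$. The fidelity with $|\Phi_D\rangle$ reachable by LOCC is at most $2^{\mathcal{N}}/D$~\cite{VidalWerner}. The distillable entanglement is also at most the relative entropy from any separable state~\cite{HHH}.

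(F5) A two-qudit state having fidelity $F$ with $|\Phi_D\rangle$ can be twirled into the isotropic state with the same fidelity. That state is distillable at a positive rate if $F>1/D$~\cite{Horo}. Adding noise lowers $F$, so a fixed lower bound $F_0>1/D$ guarantees a fixed positive rate. By the hashing inequality~\cite{BDSW,DevWin}, one-way protocols achieve at least
\begin{equation}
\log D-H_2(F)-(1-F)\log(D^2-1)~,
\end{equation}
where $H_2$ is the binary entropy. This implies Eq.~(\ref{hash}). The rates of finitely many pairs of subsystems add, even if the pairs are correlated. Indeed, each pair can be distilled separately, and the union bound controls the joint fidelity.

(F6) Let $a/d$ be a convergent of an irrational $\theta$, with $d\geq2$, and let $d'$ be the next denominator. Then $|\theta-a/d|<1/(dd')$, and $\dz{j\theta}>1/(2d)$ for $1\leq j<d$. Quadratic irrationals are badly approximable~\cite{Khinchin}.

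\begin{thebibliography}{99}
\bibitem{HSR} M. Horodecki, P. W. Shor, and M. B. Ruskai, Rev. Math. Phys. \textbf{15}, 629 (2003).
\bibitem{HolevoEB} A. S. Holevo, Probl. Inf. Transm. \textbf{44}, 171 (2008).
\bibitem{RMP} C. Weedbrook \textit{et al.}, Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{Pir13} S. Pirandola, New J. Phys. \textbf{15}, 113046 (2013); arXiv:1210.2119.
\bibitem{SpePir} G. Spedalieri and S. Pirandola, arXiv:1509.01091.
\bibitem{Relay} S. Pirandola, C. Ottaviani, C. S. Jacobsen, G. Spedalieri, S. L. Braunstein, T. Gehring, and U. L. Andersen, npj Quantum Inf. \textbf{7}, 77 (2021); arXiv:2003.09246.
\bibitem{Lami} L. Lami, M. B. Plenio, V. Giovannetti, and A. S. Holevo, Phys. Rev. Lett. \textbf{125}, 110504 (2020).
\bibitem{Mele} F. A. Mele, L. Lami, and V. Giovannetti, Phys. Rev. Lett. \textbf{129}, 180501 (2022).
\bibitem{WangJiang} Z. Wang and L. Jiang, Phys. Rev. X \textbf{15}, 021003 (2025); arXiv:2401.16781.
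\bibitem{GKP} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{Voss} E. Voss, B. Li, Z. Wang, and L. Jiang, arXiv:2602.21549.
\bibitem{HJW} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{WernerQHA} R. Werner, J. Math. Phys. \textbf{25}, 1404 (1984).
\bibitem{GottPres} D. Gottesman and J. Preskill, Phys. Rev. A \textbf{63}, 022309 (2001).
\bibitem{Pantaleoni} G. Pantaleoni, B. Q. Baragiola, and N. C. Menicucci, Phys. Rev. Lett. \textbf{125}, 040501 (2020).
\bibitem{TaoVu} T. Tao and V. Vu, \textit{Additive Combinatorics} (Cambridge University Press, 2006).
\bibitem{HolevoWerner} A. S. Holevo and R. F. Werner, Phys. Rev. A \textbf{63}, 032312 (2001).
\bibitem{HSW} A. S. Holevo, M. E. Shirokov, and R. F. Werner, Russ. Math. Surv. \textbf{60}, 359 (2005).
\bibitem{WernerWolf} R. F. Werner and M. M. Wolf, Phys. Rev. Lett. \textbf{86}, 3658 (2001).
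\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{WPG} M. M. Wolf, D. P\'erez-Garc\'ia, and G. Giedke, Phys. Rev. Lett. \textbf{98}, 130501 (2007).
\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\bibitem{VidalWerner} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{HHH} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. \textbf{84}, 2014 (2000).
\bibitem{Horo} M. Horodecki and P. Horodecki, Phys. Rev. A \textbf{59}, 4206 (1999).
\bibitem{DevWin} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461}, 207 (2005).
\bibitem{Khinchin} A. Ya. Khinchin, \textit{Continued Fractions} (University of Chicago Press, 1964).
\end{thebibliography}

\end{document}
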